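\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Sp{{\mathbb S}^{d-1}}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}\,}
\def\supp{\mathrm{supp}\,}
\def\oD{\overline D}

\begin{document}

\title{\Large\bf Boundary Behavior of Harmonic Functions for
General L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$, and let
$\Phi(r)$ be its mean exit time from a ball of radius $r$. We prove a
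boundary Harnack principle for $X$ in Lipschitz open sets, with explicit
error terms and with a constant governed by the integral of
$\Phi(|w|)\nu(dw)$ over a cone. No symmetry, scaling or absolute continuity
is assumed, and the interior Harnack inequality may fail. We deduce that,
if this integral diverges at the origin for every cone, then the Martin
boundary and the minimal Martin boundary of every bounded Lipschitz open
set coincide with the Euclidean boundary. For symmetric processes with
$\nu\ne0$ and $d\ge2$, the condition is also necessary. It holds for every
rotationally invariant process with no Gaussian part and infinite L\'evy
measure. A directional form of the result covers all non-degenerate
symmetric stable processes, in $C^1$ open sets and in open sets which are
locally Lipschitz epigraphs in a direction of the jumps.
\end{abstract}

\section{Introduction}

A basic problem of potential theory is to describe all the positive
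harmonic functions in a given open set. For Brownian motion, Hunt and
Wheeden \cite{HW} proved that the Martin boundary of a bounded Lipschitz
domain is its Euclidean boundary. The same is true for rotationally
invariant stable processes (see \cite{B2, CS, SW}). For jump processes the
usual route to such a result is the boundary Harnack principle, which goes
back to \cite{B1}, followed by a reduction of oscillation.

This route is sensitive to the L\'evy measure. Kim and Song \cite{KS1} found
that the boundary Harnack principle fails in non-convex domains once the
large jumps of a stable process are removed. In \cite{KS2} they asked
whether the Martin boundary can still be identified. They showed that it
can in bounded roughly connected $\kappa$-fat open sets, by comparing the
Green function of the truncated process with that of the stable process.

Much has been proved since then. Arbitrary open sets were treated in
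\cite{BKK1} for rotationally invariant stable processes. Boundary Harnack
principles for large classes of jump processes were obtained in
\cite{BKK2, CC, CW, GK}, and Martin boundaries were identified in
\cite{GK, JK, KSV}. These results assume that the jump intensities seen from
nearby points are comparable. For a L\'evy process this requires a rather
regular L\'evy density. Without one, even the interior Harnack inequality
can fail, as it does for a vector of independent one-dimensional stable
processes (see \cite{BC, BS}). Much less is known in that case. Ros-Oton and
Weidner \cite{RW} proved a boundary Harnack principle for monotone solutions
outside convex cones, for symmetric $\alpha$-stable operators whose spectral
density is in $L^p$ with $p>d/\alpha$. Grube and Ros-Oton \cite{GR} recently
proved that quotients of solutions are H\"older continuous, for symmetric
operators with symbol comparable to $|\xi|^\alpha$, in $C^1$ domains
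satisfying a Dini-type condition. So the general form of the question in
\cite{KS2} remains: for which L\'evy processes is the Martin boundary of a
Lipschitz open set the Euclidean boundary?

In this paper we answer this question by an integral test. Let $\nu$ be the
L\'evy measure and let $\Phi(r)$ be the mean exit time from $B(0,r)$ of the
process started at $0$. Consider the condition
\begin{equation}\label{e:test}
\int_{\Gamma\cap B(0,1)}\Phi(|w|)\,\nu(dw)=\infty
\quad\mbox{for every nonempty open cone $\Gamma$ with vertex $0$.}
\end{equation}
By Pruitt's estimate (Lemma \ref{l:pruitt}), this is an explicit condition
on the L\'evy triplet. We show that, for {\it any} L\'evy process satisfying
(\ref{e:test}), the Martin boundary and the minimal Martin boundary of every
bounded Lipschitz open set coincide with the Euclidean boundary (Theorem
\ref{t:martin}). For symmetric processes with $\nu\neq0$ and $d\ge2$, this
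conclusion is {\it equivalent} to (\ref{e:test}) (Theorem \ref{t:iff}). For
a given open set, divergence is needed only in one inward and one outward
direction at each boundary point. Thus we can also treat processes which
jump only along the coordinate axes.

The main tool is a boundary Harnack principle which holds for every L\'evy
process (Theorem \ref{t:bhp}). Its constant tends to $1$ at a rate given by
the truncated integral in (\ref{e:test}). It also contains error terms which
involve the moduli of continuity of the two functions. Some dependence on
the functions is unavoidable, by the counterexample in \cite{KS1}.

The proof uses no Harnack inequality and no estimate of Green functions.
Given $x$ and $y$ near the boundary, we cut out of the path started at $x$ a
sequence of translated copies of the path started at $y$. If $N(x,y)$ is the
expected number of copies, then $u(x)\ge N(x,y)u(y)$ for positive harmonic
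$u$, up to a small error. We do not estimate $N(x,y)$ itself. Instead we
show that the product $N(x,y)N(y,x)$ cannot be much smaller than $1$. The
cutting is a relative of the ladder decomposition of random walks in cones
and semigroups, due to Greenwood and Shaked \cite{GS} and Ignatiouk-Robert
\cite{I}, which is used in \cite{I} to prove uniqueness of harmonic
functions. The use of the mean exit time as a gauge for boundary decay comes
from \cite{BKK1}, and (\ref{e:test}) is related to the accessibility
condition there.

Our results do not contain those quoted above, which allow rougher sets or
rougher data for more special processes. Since a general L\'evy process need
not have a Green function, our Martin kernels are measures, and they
converge weakly. The relative Fatou theorem of \cite{KS2} is not considered
here.

The rest of the paper has five sections. Section 2 collects definitions and
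basic facts. The boundary Harnack principle is proved in Section 3 and is
applied to the Martin boundary in Section 4. In Section 5 we prove the
necessity of (\ref{e:test}). Section 6 contains examples.

We write $a\wedge b:=\min\{a,b\}$ and $a^+:=\max\{a,0\}$. The distance from
$x$ to $D^c$ is $\delta_D(x)$. For a function $f$, $\|f\|$ is its supremum
norm and $\omega_f(t):=\sup\{|f(x)-f(y)|:|x-y|\le t\}$, both taken over its
domain. The value of a constant $c$ may change from line to line, and
$c_1,c_2,\dots$ are fixed within a proof.

\section{L\'evy Processes and Active Directions}

Throughout, $X=(X_t,\P_x)$ is a non-constant L\'evy process in $\R^d$ with
triplet $(A,\nu,b)$; see \cite{Sa}. Its generator acts on
$\varphi\in C_b^2(\R^d)$ by
$$
L\varphi(x)=\tfrac12\tr(A\nabla^2\varphi(x))+b\cdot\nabla\varphi(x)
+\int\left(\varphi(x+w)-\varphi(x)-w\cdot\nabla\varphi(x)1_{\{|w|<1\}}\right)
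\nu(dw).
$$
We will use Dynkin's formula
$\E_x[\varphi(X_\sigma)]=\varphi(x)+\E_x\int_0^\sigma L\varphi(X_t)dt$ for
integrable stopping times $\sigma$, and the compensation formula
\begin{equation}\label{e:comp}
\E_x\sum_{t:\,\Delta X_t\ne0}H_t(\Delta X_t)
=\E_x\int_0^\infty\!\!\int H_t(w)\,\nu(dw)\,dt
\end{equation}
for predictable $H\ge0$. For an open set $U$, let
$\tau_U:=\inf\{t\ge0:X_t\notin U\}$ and
$$
G_Uf(x)=\int f(y)\,G_U(x,dy):=\E_x\int_0^{\tau_U}f(X_t)\,dt,\qquad
s_U(x):=\E_x[\tau_U].
$$
Both functions vanish outside $U$. Put $\Phi(r):=s_{B(0,r)}(0)$,
$b_r:=b+\int w(1_{\{|w|<r\}}-1_{\{|w|<1\}})\nu(dw)$ and
$$
h(r):=\frac{\tr A}{r^2}+\int\Big(1\wedge\frac{|w|^2}{r^2}\Big)\nu(dw)
+\frac{|b_r|}{r}.
$$
The next lemma is due to Pruitt \cite{P}. We include the short proof.

\begin{lemma}\label{l:pruitt}
There is $C_0=C_0(d)$ such that, for all $r>0$, we have
$C_0^{-1}\le h(r)\Phi(r)\le C_0$ and $\Phi(2r)\le C_0\Phi(r)$, and
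\begin{equation}\label{e:far}
\P_x(|X_\sigma-x|\ge r)\le C_0\,\E_x[\sigma]/\Phi(r)
\end{equation}
for every integrable stopping time $\sigma$.
\end{lemma}

\pf Since $|b_{2r}-b_r|\le2r\,\nu(|w|\ge r)$, the numbers $h(r)$ and $h(2r)$
are comparable. Start $X$ at $0$, let $\sigma=t\wedge\tau_{B(0,r)}$, and let
$Z$ be $X$ without its jumps of size at least $2r$. Such a jump leaves the
ball, so $\nu(|w|\ge2r)\E_0[\sigma]\le1$. We have $|Z|\le r$ before $\sigma$
and $|Z_\sigma|\le3r$. Computing $\E_0[Z_\sigma]$ and $\E_0[|Z_\sigma|^2]$
gives $|b_{2r}|\E_0[\sigma]\le3r$ and
$(\tr A+\int_{|w|<2r}|w|^2\nu(dw))\E_0[\sigma]\le15r^2$. Hence
$h(2r)\Phi(r)\le7$.

Now fix a smooth $\varphi\ge0$ with $\varphi(0)=0$ and $\varphi=1$ outside
$B(0,1)$. For any integrable $\sigma$, Dynkin's formula for
$\varphi((\cdot-x)/r)$ gives
$\P_x(|X_\sigma-x|\ge r)\le c\,h(r)\E_x[\sigma]$. This proves (\ref{e:far}),
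and the choice $\sigma=\tau_{B(x,r)}$ gives $h(r)\Phi(r)\ge1/c$. \qed

Let $U$ be a bounded open set, and let $u$ and $f$ be bounded Borel
functions such that
\begin{equation}\label{e:sol}
u(x)=\E_x[u(X_{\tau_U})]+G_Uf(x),\qquad x\in U.
\end{equation}
When $f=0$, we say that $u$ is {\it regular harmonic} in $U$. By the strong
Markov property, (\ref{e:sol}) implies that
\begin{equation}\label{e:stop}
u(x)=\E_x\Big[u(X_\sigma)+\int_0^\sigma f(X_t)dt\Big]
\quad\mbox{for all stopping times }\sigma\le\tau_U.
\end{equation}
We write $u_\delta$ for the convolution of $u$ with a smooth probability
density supported in $B(0,\delta)$.

\begin{lemma}\label{l:moll}
If (\ref{e:sol}) holds and $\delta_U(x)>\delta$, then
$Lu_\delta(x)=-f_\delta(x)$.
\end{lemma}

\pf Let $r<\delta_U(x)-\delta$. Apply (\ref{e:stop}) at $x-v$, $|v|<\delta$,
with $\sigma=\tau_{B(x-v,r)}$, and average over $v$. Comparing the result
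with Dynkin's formula for $u_\delta$, we get
$G_{B(x,r)}(Lu_\delta+f_\delta)(x)=0$. Since $Lu_\delta+f_\delta$ is
continuous, it remains to divide by $\Phi(r)$ and let $r\to0$. \qed

For $\theta\in\Sp$ and $\beta\in(0,\pi/2)$, let
$\Gamma(\theta,\beta):=\{w:w\cdot\theta\ge|w|\cos\beta\}$, which is a closed
convex cone, and let
$$
J_{\theta,\beta}(r_1,r_2):=
\int_{\Gamma(\theta,\beta)\cap\{r_1\le|w|<r_2\}}\Phi(|w|)\,\nu(dw).
$$

\begin{defn}\label{d:active}
A direction $\theta\in\Sp$ is said to be active if
$J_{\theta,\beta}(0,1)=\infty$ for every $\beta$. The set of active
directions is denoted by $\Sigma$.
\end{defn}

Thus (\ref{e:test}) says that $\Sigma=\Sp$.

\begin{defn}\label{d:in}
Let $D$ be open and $z\in\partial D$. A direction $\theta$ is said to be
inward at $z$, with characteristics $\beta\in(0,\pi/6)$ and $R>0$, if
\begin{equation}\label{e:mono}
a+v\in D\quad\mbox{whenever}\quad a\in D,\ v\in\Gamma(\theta,3\beta)
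\mbox{ and }a,\,a+v\in B(z,R).
\end{equation}
A bounded open set is said to be $X$-Lipschitz if each of its boundary
points has an inward direction in $\Sigma$ and an inward direction in
$-\Sigma$.
\end{defn}

If, near $z$, $D$ is the region above the graph of a Lipschitz function,
with $\theta$ as the vertical direction, then $\theta$ is inward at $z$. So
under (\ref{e:test}) every bounded Lipschitz open set is $X$-Lipschitz.

We will often use the fact that every vector in the closed ball with center
$w\ne0$ and radius $|w|\sin\beta$ makes an angle of at most $\beta$ with $w$.
Since $z\notin D$ and $z$ is a limit of points of $D$, (\ref{e:mono}) gives
\begin{align}
&(z-\Gamma(\theta,3\beta))\cap B(z,R)\cap D=\emptyset,\label{e:ext}\\
&B(z+w,|w|\sin\beta)\subset D\qquad\mbox{for }w\in\Gamma(\theta,\beta),\
0<|w|<R/2.\label{e:int}
\end{align}

\section{Boundary Harnack Principle in Lipschitz Open Sets}

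In this section $X$ is arbitrary, $D$ is open, and $\theta$ is inward at
$z\in\partial D$ with characteristics $(\beta,R)$. We may assume that $z=0$.
Put
$$
\kappa:=\sin\beta<\tfrac12,\qquad K:=2/\kappa,\qquad \ell:=3/\kappa^2,
$$
and let $\Lambda=2^k$ be the least power of $2$ with $\Lambda\ge9/\kappa^3$.
Let $\Gamma:=\Gamma(\theta,2\beta)$, $U:=D\cap B(0,R)$ and
$U_0:=D\cap B(0,R/2)$. For $\rho>0$ we define
$$
T_\rho:=U\cap(\rho\theta-\mathrm{int}\,\Gamma),\qquad
W_\rho:=\{w\in\Gamma(\theta,\beta):\ell\rho\le|w|<2\ell\rho\},\qquad
p(\rho):=\Phi(\kappa\rho/4)\,\nu(W_\rho).
$$
The open sets $T_\rho$ increase with $\rho$. We abbreviate
$\tau_\rho:=\tau_{T_\rho}$ and $s_\rho:=s_{T_\rho}$. A jump in $W_\rho$
leaves any ball of radius $\kappa\rho/4$, so $p(\rho)\le1$ by
(\ref{e:comp}). Part (2) of the next lemma is the reason for using $T_\rho$
in place of $D\cap B(0,\rho)$.

\begin{lemma}\label{l:geo}
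\begin{description}
\item{(1)} $U\cap B(0,\kappa\rho)\subset T_\rho\subset B(0,K\rho)$.
\item{(2)} If $a\in U$, $v\in\Gamma$ and $a+v\in T_\rho$, then $a\in T_\rho$.
\item{(3)} If $\Lambda\rho\le R$, $y\in U\cap B(0,\kappa\rho/2)$,
$|a|\le K\rho$ and $w\in W_\rho$, then $a+w\notin T_\rho$ and
$B(a+w,\kappa\rho/4)\subset(y+\Gamma)\cap T_{\Lambda\rho}$.
\end{description}
\end{lemma}

\pf (1) The first inclusion holds since
$B(\rho\theta,\kappa\rho)\subset\Gamma$. Let $a=\rho\theta-v\in T_\rho$. If
$|v|\ge\rho/\kappa$, then $-a=v-\rho\theta\in\Gamma(\theta,3\beta)$, contrary
to (\ref{e:ext}). So $|a|<\rho+\rho/\kappa\le K\rho$.

(2) This holds since $\mathrm{int}\,\Gamma+\Gamma\subset\mathrm{int}\,\Gamma$.

(3) We have $|a+w|\ge(\ell-K)\rho\ge K\rho$, so $a+w\notin T_\rho$. Let
$B:=B(a+w,\kappa\rho/4)$. Since $K+\kappa\le\kappa\ell$, we have
$B-y\subset B(w,\kappa|w|)\subset\Gamma$. Also
$B\subset B(0,3\ell\rho)\subset B(0,\kappa\Lambda\rho)$. Hence $B\subset U$
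by (\ref{e:mono}), and $B\subset T_{\Lambda\rho}$ by (1). \qed

Fix $0<r_0<r\le R/8$ and $x,y\in D\cap B(0,r_0)$. Put $\rho_*:=2r_0/\kappa$
and $\rho^*:=r/K$, so that $T_{\rho^*}\subset B(0,r)$. Under $\P_x$ we cut
the path as follows. Let $\eta_0:=0$ and, for $n\ge1$,
\begin{align*}
\sigma_n&:=\inf\{t\ge\eta_{n-1}:X_t\in y+\Gamma\},&
Y^n_t&:=y+X_{\sigma_n+t}-X_{\sigma_n},\\
e_n&:=\inf\{t\ge0:Y^n_t\notin U_0\},& \eta_n&:=\sigma_n+e_n,
\end{align*}
with $\eta_n:=\infty$ if $\sigma_n=\infty$. On $\{\sigma_n<\infty\}$, the
process $Y^n$ is independent of ${\cal F}_{\sigma_n}$ and has law $\P_y$.
Moreover,
\begin{equation}\label{e:shift}
X_{\sigma_n+t}=Y^n_t+v_n,\qquad\mbox{where }v_n:=X_{\sigma_n}-y\in\Gamma.
\end{equation}
The expected number of copies begun before leaving $T_\rho$ is
$$
N_\rho(x,y):=\sum_{n\ge1}\P_x(\sigma_n<\tau_\rho).
$$
The intervals $[\sigma_n,\eta_n)$ are disjoint, so
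$N_\rho(x,y)\,\E_y[\tau_{U_0}\wedge1]\le s_\rho(x)+1$. Thus $N_\rho(x,y)$ is
finite, and almost surely only finitely many $\sigma_n$ are less than
$\tau_\rho$.

By a {\it nonnegative solution} with source $f$ we mean a bounded Borel
function $u\ge0$ on $\R^d$ which vanishes on $B(0,R)\setminus D$ and
satisfies (\ref{e:sol}), where $f\ge0$ is a bounded Borel function on $U$.
For such a function we put
$$
\eps_u(r):=\omega_f(2r)+C_0\,\omega_u(2r)/\Phi(R/4).
$$

\begin{lemma}\label{l:lower}
Every nonnegative solution $u$ satisfies
$$
u(x)\,\ge\,N_{\rho^*}(x,y)\,\big(u(y)-\eps_u(r)\,s_U(y)\big)^+.
$$
\end{lemma}

\pf On $\{\sigma_n<\tau_{\rho^*}\}$ we have $|v_n|<2r\le R/4$. By
(\ref{e:shift}) and (\ref{e:mono}), $X$ then stays in $U$ during
$[\sigma_n,\eta_n)$, so $\eta_n\le\tau_U$. Let
$$
F_n:=\{\sigma_n<\tau_{\rho^*},\ |Y^n_{e_n}|\ge R/2\}\in{\cal F}_{\eta_n}.
$$
On $F_n$ we have $|X_{\eta_n}|>R/4$, and so
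$\tau_{\rho^*}\le\eta_n\le\sigma_{n+1}$. In particular the events $F_n$ are
disjoint. Let $\xi:=\eta_n$ on $F_n$, and $\xi:=\tau_U$ outside
$\bigcup_nF_n$. Then $\xi\le\tau_U$ is a stopping time, and $[0,\xi)$
contains every interval $[\sigma_n,\eta_n)$ with $\sigma_n<\tau_{\rho^*}$.
Since $u,f\ge0$, (\ref{e:stop}) gives
$$
u(x)\ge\sum_{n\ge1}\E_x\Big[\int_{\sigma_n}^{\eta_n}f(X_t)dt
+u(X_{\eta_n})1_{F_n};\ \sigma_n<\tau_{\rho^*}\Big].
$$
By (\ref{e:shift}), the $n$-th integrand is at least
$$
\int_0^{e_n}\big(f(Y^n_t)-\omega_f(2r)\big)dt
+\big(u(Y^n_{e_n})-\omega_u(2r)\big)1_{\{|Y^n_{e_n}|\ge R/2\}}.
$$
Recall that $u=0$ on $B(0,R/2)\setminus D$. By (\ref{e:stop}) at $y$, the
conditional expectation of this quantity given ${\cal F}_{\sigma_n}$ equals
$$
u(y)-\omega_f(2r)\,s_{U_0}(y)-\omega_u(2r)\,\P_y(|X_{\tau_{U_0}}|\ge R/2).
$$
By (\ref{e:far}), this is at least $u(y)-\eps_u(r)s_U(y)$. Now sum over $n$.
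\qed

The next lemma is the key step. If the copies do not account for the time
spent in $T_\rho$, then the remaining time produces jumps into the cone, and
these produce new copies.

\begin{lemma}\label{l:key}
If $\rho_*\le\rho\le\rho^*/\Lambda$, then
$$
N_{\Lambda\rho}(x,y)-N_\rho(x,y)\,\ge\,
p(\rho)\Big(\frac{s_\rho(x)}{s_\rho(y)}-N_\rho(x,y)\Big).
$$
\end{lemma}

\pf Note that $x,y\in U\cap B(0,\kappa\rho/2)\subset T_\rho$. Let $\zeta_n$
be the first exit time of $Y^n$ from $T_\rho$. Its conditional expectation
given ${\cal F}_{\sigma_n}$ is $s_\rho(y)$. The predictable process
$$
H_t:=1_{\{t\le\tau_\rho\}}\sum_{n\ge1}1_{\{\eta_{n-1}<t\le\sigma_n\}}
$$
marks the time which is not used by the copies. Put
$I:=\E_x\int_0^\infty H_tdt$.

If $t<e_n$ and $\sigma_n+t<\tau_\rho$, then $Y^n_t\in T_\rho$ by
(\ref{e:shift}) and Lemma \ref{l:geo}(2). So the part of $[\sigma_n,\eta_n)$
before $\tau_\rho$ has length at most $\zeta_n$. Therefore
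$\tau_\rho\le\int_0^\infty H_tdt+\sum_n\zeta_n1_{\{\sigma_n<\tau_\rho\}}$,
and
\begin{equation}\label{e:k1}
s_\rho(x)\le I+N_\rho(x,y)\,s_\rho(y).
\end{equation}

Let $F$ be the event that $H_t=1$ and $\Delta X_t\in W_\rho$ for some $t$.
For such a $t$ we have $|X_{t-}|\le K\rho$, so $t=\tau_\rho$ by Lemma
\ref{l:geo}(3). In particular there is at most one such $t$, and
(\ref{e:comp}) gives $\P_x(F)=I\,\nu(W_\rho)$.

On $F$, let $\xi$ be the first exit time after $\tau_\rho$ from
$B(X_{\tau_\rho},\kappa\rho/4)$. By Lemma \ref{l:geo}(3), $X$ stays in
$(y+\Gamma)\cap T_{\Lambda\rho}$ during $[\tau_\rho,\xi)$. Hence
$\xi\le\tau_{\Lambda\rho}$. Since $H_{\tau_\rho}=1$, it also follows that
$\tau_\rho=\sigma_j$ for some $j$, and that $\sigma_{n+1}=\eta_n$ whenever
$n\ge j$ and $\eta_n<\xi$. So $[\tau_\rho,\xi)$ is the union of the intervals
$[\sigma_n,\eta_n\wedge\xi)$ with $\tau_\rho\le\sigma_n<\xi$. During such an
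interval, $Y^n$ stays in $U_0\cap B(y,\kappa\rho/2)\subset T_\rho$. Thus
$$
(\xi-\tau_\rho)1_F\le\sum_{n\ge1}\zeta_n
1_{\{\tau_\rho\le\sigma_n<\tau_{\Lambda\rho}\}}.
$$
We take expectations, using the strong Markov property at $\tau_\rho$ on the
left and at $\sigma_n$ on the right. This gives
\begin{equation}\label{e:k2}
p(\rho)\,I\le\big(N_{\Lambda\rho}(x,y)-N_\rho(x,y)\big)\,s_\rho(y).
\end{equation}
The lemma follows from (\ref{e:k1}) and (\ref{e:k2}). \qed

We know nothing about the ratio $s_\rho(x)/s_\rho(y)$. It drops out when the
lemma is used for both $(x,y)$ and $(y,x)$.

\begin{thm}[Boundary Harnack principle]\label{t:bhp}
Let $X$ be any non-constant L\'evy process, and let $\theta$ be inward at
$z\in\partial D$ with characteristics $(\beta,R)$. There are
$\Lambda=\Lambda(\beta)$ and $c=c(d,\beta)>0$ such that, for all
$0<r_0<r\le R/8$, all nonnegative solutions $u_1,u_2$ in $U=D\cap B(z,R)$ and
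all $x,y\in D\cap B(z,r_0)$,
$$
u_1(x)u_2(y)\ge\Big(1-e^{-cJ_{\theta,\beta}(\Lambda r_0,\,r/\Lambda)}\Big)^2
\big(u_1(y)-\eps_{u_1}(r)s_U(y)\big)^+
\big(u_2(x)-\eps_{u_2}(r)s_U(x)\big)^+.
$$
\end{thm}

\pf Write $J:=J_{\theta,\beta}(\Lambda r_0,r/\Lambda)$. We may assume that
$r>\Lambda^2r_0$, since otherwise $J=0$. Then $\Lambda\rho_*\le\rho^*$. Fix
$\lambda>0$ and put
$$
g(\rho):=2-\lambda N_\rho(x,y)-\lambda^{-1}N_\rho(y,x).
$$
This function is non-increasing and at most $2$. Apply Lemma \ref{l:key} to
$(x,y)$ and to $(y,x)$, and use $t+t^{-1}\ge2$ with
$t=\lambda s_\rho(x)/s_\rho(y)$. We get
\begin{equation}\label{e:rec}
g(\Lambda\rho)\le(1-p(\rho))\,g(\rho),\qquad
\rho_*\le\rho\le\rho^*/\Lambda.
\end{equation}
Let $\rho_j:=2^j\rho_*$, and let $n$ be the largest integer with
$\Lambda\rho_n\le\rho^*$. Then $\ell\rho_0\le\Lambda r_0$ and
$2\ell\rho_n\ge r/\Lambda$. So the sets $W_{\rho_0},\dots,W_{\rho_n}$ cover
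the domain of integration of $J$, and the doubling property of $\Phi$ gives
$\sum_{j=0}^np(\rho_j)\ge c_1J$ with $c_1=c_1(d,\beta)$. Recall that
$\Lambda=2^k$. Some residue class of $j$ modulo $k$ contributes at least
$c_1J/k$ to this sum. Iterating (\ref{e:rec}) along this class, and using
$0\le p\le1$, we get $g(\rho^*)\le2e^{-cJ}$ with $c=c_1/k$. That is,
$$
\lambda N_{\rho^*}(x,y)+\lambda^{-1}N_{\rho^*}(y,x)\ge2(1-e^{-cJ}).
$$
Taking the infimum over $\lambda>0$ gives
$N_{\rho^*}(x,y)N_{\rho^*}(y,x)\ge(1-e^{-cJ})^2$. Now multiply the inequality
of Lemma \ref{l:lower} for $u_1$ and $(x,y)$ by that for $u_2$ and $(y,x)$.
\qed

\begin{cor}\label{c:ratio}
Suppose that $\theta\in\Sigma$ is inward at $z$ with characteristics
$(\beta,R)$. Let $u_1,u_2\ge0$ be bounded and uniformly continuous on $\R^d$,
regular harmonic in $D\cap B(z,R)$ and zero on $B(z,R)\setminus D$. If
$u_2>0$ in $D\cap B(z,R)$, then $u_1(x)/u_2(x)$ has a finite limit as
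$D\ni x\to z$.

Suppose further that $u_1,u_2$ are H\"older continuous and that
$J_{\theta,\beta}(r_1,r_2)\ge c\log(r_2/r_1)$ for some $c>0$ and all small
$r_1<r_2$. Then the rate of convergence is $O(|x-z|^\gamma)$ for some
$\gamma>0$.
\end{cor}

\pf Let $z=0$. By (\ref{e:int}), there is a compact set $F\subset U$ with
$\nu(F)>0$. Choose $t\in(0,R)$ with
$F+\overline{B(0,t)}\subset U\setminus B(0,t)$, and put $V:=D\cap B(0,t)$.
The function $u_2$ has a positive minimum on $F+\overline{B(0,t)}$, so
(\ref{e:stop}) and (\ref{e:comp}) give $u_2\ge c_1s_V$ in $V$. By
(\ref{e:far}),
$$
s_U(x)\le s_V(x)+\|s_U\|\,\P_x(|X_{\tau_V}|\ge t)\le c_2s_V(x),
\qquad x\in D\cap B(0,t/2).
$$
Hence $s_U\le c_3u_2\le c_3(u_1+u_2)$ near $0$. Put $q:=(u_1+u_2)/u_2$ and
$\eps(r):=\eps_{u_1}(r)+\eps_{u_2}(r)$. For small $r_0$, Theorem \ref{t:bhp}
applied to $u_1+u_2$ and $u_2$ gives
\begin{equation}\label{e:osc}
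\frac{q(x)}{q(y)}\ge
\Big(1-e^{-cJ_{\theta,\beta}(\Lambda r_0,\,r/\Lambda)}\Big)^2
\big((1-c_3\eps(r))^+\big)^2,\qquad x,y\in D\cap B(0,r_0).
\end{equation}
The right side tends to $1$ as $r_0\to0$ and then $r\to0$. This proves the
first assertion. For the second, take $r=\sqrt{r_0}$. \qed

We end this section by showing that an active outward direction makes a
boundary point regular.

\begin{lemma}\label{l:reg}
If $D$ is bounded, $\theta$ is inward at $z$ and $-\theta\in\Sigma$, then
$s_D(x)\to0$ as $x\to z$.
\end{lemma}

\pf Let $z=0$ and $x\in D$. The function
$q_x(\rho):=\P_x(\tau_{B(0,\rho)}\le\tau_D)$ is non-increasing. Suppose that
$2|x|<\rho\le R/\Lambda$. By (\ref{e:ext}), a jump in $-W_\rho$ from
$\overline{B(0,\rho)}$ lands in $B(0,\Lambda\rho)\setminus B(0,\rho)$ and
outside $D$. So (\ref{e:comp}) and (\ref{e:far}) give
$$
q_x(\rho)-q_x(\Lambda\rho)\ge\nu(-W_\rho)\,s_{D\cap B(0,\rho)}(x)
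\ge p^-(\rho)\,q_x(\rho),\qquad
p^-(\rho):=C_0^{-1}\Phi(\rho/2)\,\nu(-W_\rho).
$$
Thus $q_x(\Lambda\rho)\le e^{-p^-(\rho)}q_x(\rho)$. Fix $r<R$. Since $-\theta$
is active, $\sum_{j\ge0}p^-(2^{-j}r/\Lambda)$ diverges along some residue
class modulo $k$. Iterating along this class shows that $q_x(r)\to0$ as
$x\to0$. Finally, $s_D(x)\le\Phi(r)+\|s_D\|q_x(r)$, and $\Phi(0+)=0$ because
$\nu$ is infinite. \qed

\section{Martin Boundary and Martin Representation}

Let $D$ be a bounded open set, and write $G:=G_D$, $s:=s_D$ and
$\tau:=\tau_D$. As in Kunita and Watanabe \cite{KW}, we normalize the Green
kernel by integrating it against a reference measure, here the Lebesgue
measure on $D$. Thus the Martin kernel is the probability measure
$$
M(x,dy):=\frac{G(x,dy)}{s(x)},\qquad x\in D,
$$
and we write $Mf(x):=\int f(y)M(x,dy)$. Here $x$ is the pole. In the variable
$y$, the relevant notion is harmonicity for the dual process $-X$, which is
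harmonicity for $X$ when $X$ is symmetric.

\begin{defn}\label{d:co}
A nonnegative Radon measure $m$ on $D$ is said to be co-harmonic if
$\int L\varphi\,dm=0$ for every nonnegative $\varphi\in C_c^\infty(D)$. A
nonzero co-harmonic $m$ is said to be minimal if every co-harmonic
$m'\le m$ is a multiple of $m$. The Martin boundary of $D$ is the set of
vague limits on $D$ of $M(x_n,\cdot)$, where $x_n\in D$ and
$\delta_D(x_n)\to0$. The minimal Martin boundary consists of those limits
which are minimal co-harmonic measures.
\end{defn}

The integral makes sense because $L\varphi$ is bounded, and
$L\varphi(y)=\int\varphi(y+w)\nu(dw)\ge0$ for $y\notin\supp\varphi$. The link
with harmonic functions in the usual sense is given in Remark
\ref{r:classical}.

In the rest of this section we assume that $D$ is $X$-Lipschitz. For
$\lambda\ge0$, let $G^\lambda f(x):=\E_x\int_0^\tau e^{-\lambda t}f(X_t)dt$.
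We will use the resolvent identity
$G-G^\lambda=\lambda GG^\lambda=\lambda G^\lambda G$.

\begin{lemma}\label{l:cont}
If $f\in C(\oD)$ and $\lambda\ge0$, then $G^\lambda f$ is uniformly
continuous on $\R^d$.
\end{lemma}

\pf Run two paths with the same increments from $x$ and $x+v$, until one of
them is outside $D$. At that time the other is within distance $|v|$ of
$D^c$. Hence
$$
|G^\lambda f(x+v)-G^\lambda f(x)|\le\omega_f(|v|)\,\|s\|
+\|f\|\sup\{s(y):\delta_D(y)\le|v|\}.
$$
By Lemma \ref{l:reg} and the compactness of $\partial D$, this tends to $0$
with $|v|$. \qed

\begin{thm}\label{t:ext}
For every $f\in C(\oD)$, the function $Mf=Gf/s$ extends continuously to $\oD$.
\end{thm}

\pf Since $M1=1$, we may assume that $f\ge1$. Let $z\in\partial D$ and choose
an active inward direction at $z$. Then $u_1=Gf$ and $u_2=s$ are nonnegative
solutions with sources $f$ and $1$, and $u_i\ge s_U$. By Lemma \ref{l:cont},
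$\eps_{u_i}(0+)=0$. So Theorem \ref{t:bhp} gives (\ref{e:osc}) for $q=Mf$,
with $c_3=1$. Hence $Mf$ has a limit at every $z\in\partial D$. It is
continuous in $D$ by Lemma \ref{l:cont}. \qed

For $z\in\partial D$, the functional $f\mapsto Mf(z)$ defines a probability
measure $M(z,\cdot)$ on $\oD$, and $x\mapsto M(x,\cdot)$ is weakly continuous
on $\oD$. For $\varphi\in C_c^\infty(D)$, Dynkin's formula gives
$G(-L\varphi)=\varphi$. Hence
\begin{equation}\label{e:ML}
M(-L\varphi)=\varphi/s\ \mbox{ in }D,\qquad
M(-L\varphi)=0\ \mbox{ on }\partial D.
\end{equation}

\begin{lemma}\label{l:finite}
Every co-harmonic measure $m$ on $D$ is finite.
\end{lemma}

\pf Let $z\in\partial D$. By (\ref{e:int}), there is a compact set $F$ with
$\nu(F)>0$ and $z+F\subset D$. Take a nonnegative $\varphi\in C_c^\infty(D)$
which equals $1$ near $z+F$. Then $L\varphi\ge\nu(F)$ in a neighborhood $V$
of $z$ disjoint from $\supp\varphi$. Therefore
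$\nu(F)\,m(V\cap D)\le\|L\varphi\|\,m(\supp\varphi)<\infty$. Since
$\partial D$ is compact, $m$ is finite. \qed

Consequently, by linearity, a co-harmonic $m$ satisfies $\int L\varphi\,dm=0$
for all $\varphi\in C_c^\infty(D)$. The proof of the next lemma uses the
convexity argument behind Kato's inequality.

\begin{lemma}\label{l:kato}
Let $m$ be a finite measure on $\oD$ with $\int L\varphi\,dm=0$ for all
$\varphi\in C_c^\infty(D)$. Then $m(\partial D)=0$, and $\int f\,dm\ge0$ for
every $f\in C(\oD)$ with $Gf\ge0$.
\end{lemma}

\pf First let $f\in C(\oD)$ be such that $u:=Gf>0$ in $D$. Extend $f$ to a
function in $C_c(\R^d)$. For $\eps>0$, let $\chi$ be a smooth convex function
with $\chi=0$ on $(-\infty,\eps]$ and $\chi'=1$ on $[2\eps,\infty)$. By Lemma
\ref{l:cont}, $\{u\ge\eps/2\}$ is a compact subset of $D$, and it contains
$\{u_\delta\ge\eps\}$ for small $\delta$. So
$\varphi:=\chi(u_\delta)\in C_c^\infty(D)$. For small $\delta$, convexity and
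Lemma \ref{l:moll} give
$$
L\varphi\ge\chi'(u_\delta)\,Lu_\delta=-\chi'(u_\delta)\,f_\delta .
$$
We use this bound in $D$, and the formula
$L\varphi(z)=\int\varphi(z+w)\nu(dw)$ on $\partial D$. Since
$\int L\varphi\,dm=0$,
$$
\int_{\partial D}\int\chi(u_\delta(z+w))\,\nu(dw)\,m(dz)
\le\int_D\chi'(u_\delta)f_\delta\,dm .
$$
Let $\delta\to0$ and then $\eps\to0$. By Fatou's lemma and bounded
convergence,
\begin{equation}\label{e:kato}
\int_{\partial D}\int Gf(z+w)\,\nu(dw)\,m(dz)\le\int_Df\,dm .
\end{equation}

Take $f=1$. If $\theta$ is an active inward direction at $z$, then
(\ref{e:int}) gives $s(z+w)\ge\Phi(|w|\sin\beta)\ge c\,\Phi(|w|)$ for small
nonzero $w\in\Gamma(\theta,\beta)$. So the inner integral in (\ref{e:kato})
is infinite for every $z\in\partial D$, and $m(\partial D)=0$. If $Gf\ge0$,
we apply (\ref{e:kato}) to $f+t$ and let $t\downarrow0$. \qed

By (\ref{e:ML}) and Lemma \ref{l:kato}, $M(z,\cdot)$ is a co-harmonic
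probability measure on $D$ for each $z\in\partial D$.

\begin{lemma}\label{l:dense}
The space $\{Mf:f\in C(\oD)\}$ is dense in $C(\oD)$.
\end{lemma}

\pf For $\lambda>0$, put $s^\lambda:=G^\lambda1=G(1-\lambda s^\lambda)$. The
function $1-\lambda s^\lambda(x)=\E_x[e^{-\lambda\tau}]$ is continuous on
$\oD$ and decreases to $0$ in $D$ as $\lambda\uparrow\infty$. Every
$M(x,\cdot)$, $x\in\oD$, is carried by $D$. So the continuous functions
$M(1-\lambda s^\lambda)$ decrease to $0$ on $\oD$. By Dini's theorem,
\begin{equation}\label{e:dini}
\lim_{\lambda\to\infty}\ \sup_D\ s^\lambda/s=0 .
\end{equation}

Given $g\in C(\oD)$, let
$f^\lambda:=\lambda(gs-\lambda G^\lambda(gs))\in C(\oD)$. If $T$ is an
independent exponential time of rate $\lambda$, then
$$
Gf^\lambda(x)=\lambda G^\lambda(gs)(x)=\E_x[g(X_T)s(X_T);T<\tau].
$$
Also $\E_x[s(X_T);T<\tau]=s(x)-s^\lambda(x)$ and
$\E_x[T\wedge\tau]=s^\lambda(x)$. Hence, for $x\in D$ and $r>0$,
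\begin{align*}
|Gf^\lambda(x)-g(x)s(x)|
&\le\omega_g(r)s(x)+2\|g\|\,\|s\|\,\P_x(|X_{T\wedge\tau}-x|\ge r)
+\|g\|s^\lambda(x)\\
&\le\omega_g(r)s(x)+\|g\|\big(2C_0\|s\|/\Phi(r)+1\big)s^\lambda(x),
\end{align*}
where we used (\ref{e:far}). Divide by $s(x)$, let $\lambda\to\infty$ using
(\ref{e:dini}), and then let $r\to0$. We see that $Mf^\lambda\to g$
uniformly. \qed

Here is the main result of this section.

\begin{thm}\label{t:martin}
Let $X$ be a L\'evy process and let $D$ be an $X$-Lipschitz open set. In
particular, $D$ may be any bounded Lipschitz open set if (\ref{e:test}) holds.
\begin{description}
\item{(1)} The map $x\mapsto M(x,\cdot)$ is a homeomorphism from $\oD$ onto
its image, and it maps $\partial D$ onto the Martin boundary of $D$.
\item{(2)} The formula
\begin{equation}\label{e:rep}
m=\int_{\partial D}M(z,\cdot)\,\mu(dz)
\end{equation}
defines a bijection between the finite measures $\mu$ on $\partial D$ and the
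co-harmonic measures $m$ on $D$.
\item{(3)} Every $M(z,\cdot)$, $z\in\partial D$, is minimal.
\end{description}
Thus both the Martin boundary and the minimal Martin boundary of $D$ coincide
with $\partial D$.
\end{thm}

\pf By Lemma \ref{l:dense}, a finite measure $\mu$ on $\oD$ is determined by
the measure $\int M(x,\cdot)\mu(dx)$, which is carried by $D$. This gives the
uniqueness in (2). It also shows that the continuous map
$x\mapsto M(x,\cdot)$ is one-to-one. Since $\oD$ is compact, (1) follows.

Every measure of the form (\ref{e:rep}) is co-harmonic, by (\ref{e:ML}).
Conversely, let $m$ be co-harmonic. By Lemmas \ref{l:finite} and
\ref{l:kato}, the linear functional $Mf\mapsto\int f\,dm$ is well defined and
positive. Its domain is dense in $C(\oD)$ and contains the constants. So
there is a finite measure $\mu$ on $\oD$ with $\int f\,dm=\int Mf\,d\mu$ for
all $f\in C(\oD)$. Taking $f=-L\varphi$ and using (\ref{e:ML}), we get
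$\int_D(\varphi/s)\,d\mu=0$ for all $\varphi\in C_c^\infty(D)$. Thus
$\mu(D)=0$, and (2) is proved.

If $m\le M(z,\cdot)$ is co-harmonic, then so is $M(z,\cdot)-m$. By
uniqueness, their representing measures add up to the unit mass at $z$. So
$m$ is a multiple of $M(z,\cdot)$. \qed

\begin{remark}\label{r:classical}
{\rm (1) The representation (\ref{e:rep}) covers harmonic functions in the
usual sense. Let $u\ge0$ be locally integrable in $D$ and zero outside $D$.
Suppose that $u(x)=\widehat\E_x[u(X_{\tau_B})]$ in every open $B$ with
$\overline B\subset D$, where $\widehat\E$ refers to the dual process. Then
$u(y)dy$ is co-harmonic. Indeed, given $\varphi\ge0$ in $C_c^\infty(D)$, take
$B\supset\supp\varphi$ and put
$u^n(x):=\widehat\E_x[(u\wedge n)(X_{\tau_B})]$. Lemma \ref{l:moll} for the
dual process gives $\int u^nL\varphi\,dy=0$. Now let $n\to\infty$, using
dominated convergence on $\supp\varphi$ and monotone convergence elsewhere.

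(2) If $X$ has transition densities, then every co-harmonic $m$, and in
particular every $M(z,\cdot)$, has a density. Indeed, for $f\ge0$ in
$C(\oD)$, the function $G(\lambda G^\lambda f)=Gf-G^\lambda f$ increases with
$\lambda$. By Lemma \ref{l:kato}, the absolutely continuous measures
$f\mapsto\int\lambda G^\lambda f\,dm$ increase with $\lambda$, and their
limit is $m$.

(3) If (\ref{e:test}) holds and $D$ is connected, then the choice of
normalization does not matter. Indeed, every $m=M(z,\cdot)$, $z\in\partial D$,
has full support in $D$. Otherwise there would be an open ball $B$ with
$\overline B\subset D$, $m(B)=0$ and a point $y\in\partial B\cap\supp m$. As
$\nu(B-y)>0$, some nonnegative $\varphi\in C_c^\infty(B)$ would have
$\int L\varphi\,dm>0$. Therefore, for every nonzero $f_0\ge0$ in $C(\oD)$,
the measures $G(x,\cdot)/Gf_0(x)$ converge to $M(z,\cdot)/Mf_0(z)$ as
$x\to z$.}
\end{remark}

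\section{Necessity of the Integral Test}

In this section $X$ is symmetric and $d\ge2$. Then $b_r=0$,
$\Sigma=-\Sigma$, the function $h(r)$ is non-increasing, and $r^2h(r)$ is
non-decreasing.

\begin{lemma}\label{l:small}
Suppose that $X$ is not a compound Poisson process. If $E$ is a Borel set
with $\int_{E\cap B(0,1)}\Phi(|w|)\nu(dw)<\infty$, then
$\int_E(1\wedge|w|^2r^{-2})\,\nu(dw)=o(h(r))$ as $r\to0$.
\end{lemma}

\pf For $r<1$, the two monotonicity properties of $h$ give
$(1\wedge|w|^2r^{-2})/h(r)\le1/h(|w|\wedge1)$. The right side is
$\nu$-integrable on $E$ by Lemma \ref{l:pruitt}. Since $h(0+)=\infty$, the
dominated convergence theorem applies. \qed

\begin{prop}\label{p:thin}
If $\Sigma\ne\Sp$, then there is an open convex circular cone $V$ with vertex
$0$ which has the following property. For every bounded open set $D$ which
coincides with $V$ near $0$, there is $c>0$ with $s_D(x)\le c\,\Phi(|x|)$ for
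all $x\in D$.
\end{prop}

\pf For a compound Poisson process $\Phi(0+)>0$, and any $V$ will do. So we
exclude this case. For a unit vector $\theta$, let $\Pi$ be the orthogonal
projection onto $\theta^\perp$. If $A=0$, choose any $\theta\notin\Sigma$. If
$A\ne0$, then $\Phi(r)\le cr^2$ and $\Sigma=\emptyset$, and we choose
$\theta$ with $\tr(\Pi A\Pi)>0$. In both cases there is $\gamma\in(0,1)$ such
that Lemma \ref{l:small} applies to $E:=\{w:|\Pi w|<\gamma|w|\}$. The
function $h$ of the L\'evy process $\Pi X$ is at least
$$
\frac{\tr(\Pi A\Pi)}{r^2}
+\gamma^2\int_{E^c}\Big(1\wedge\frac{|w|^2}{r^2}\Big)\nu(dw),
$$
which is at least $c\,h(r)$ for small $r$ by Lemma \ref{l:small}. By Lemma
\ref{l:pruitt}, there are $c_1$ and $r_1>0$ such that
\begin{equation}\label{e:tube}
\E_0\big[\inf\{t:|\Pi X_t|\ge r\}\big]\le c_1\Phi(r),\qquad r\le r_1.
\end{equation}

Let $\delta\in(0,1)$ be a constant to be chosen in terms of $c_1$ and $d$.
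Put $a:=\gamma\delta/8$ and $V:=\{y:y\cdot\theta>0,\ |\Pi y|<a|y|\}$. Let $D$
be as in the statement, and take $r_2\le r_1$ with
$D\cap B(0,4r_2)=V\cap B(0,4r_2)$. Define
$$
S(r):=\sup_{|x|\le r}s_D(x),\qquad Q(r):=\sup_{t\ge r}\frac{S(t)}{\Phi(t)}<\infty .
$$
Let $0<r\le\eps\le r_2$ and $x\in D$ with $|x|\le r$. Let $\sigma$ be the
first time at which $X$ leaves $D\cap B(0,2r)$ or makes a jump of size at
least $\delta r$. Before $\sigma$ we have $|\Pi(X_t-x)|<3ar<\delta r$. So
$\E_x[\sigma]\le c_1\Phi(\delta r)$ by (\ref{e:tube}). We estimate
$s_D(x)=\E_x[\sigma]+\E_x[s_D(X_\sigma)]$ according to the jump
$w=\Delta X_\sigma$.

Suppose that $|w|<\delta r$ and $X_\sigma\in D$. Then
$2r\le|X_\sigma|\le3r$, and $X_\sigma-x=Z_\sigma$, where $Z$ is $X-x$ without
its jumps of size at least $\delta r$. By symmetry $Z$ is a martingale, and
$\E_x[|Z_\sigma|^2]\le(\delta r)^2h(\delta r)\E_x[\sigma]$. By Chebyshev's
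inequality, this case has probability at most $C_0c_1\delta^2$.

Suppose that $\delta r\le|w|<\eps$ and $X_\sigma\in D$. Then $X_{\sigma-}$
and $X_\sigma$ are both in $\overline V$, so
$|\Pi w|\le a(4r+|w|)\le5a|w|/\delta<\gamma|w|$. Thus $w\in E$. Also
$|X_\sigma|\le3|w|/\delta$.

When $|w|\ge\eps$ we bound $s_D$ by its supremum. By (\ref{e:comp}), we
obtain
$$
S(r)\le C_0c_1\delta^2S(3r)+c_1\Phi(r)\Big(1+\|s_D\|\,\nu(|w|\ge\eps)
+\int_{E\cap\{\delta r\le|w|<\eps\}}S(3|w|/\delta)\,\nu(dw)\Big).
$$
We have $S(3r)\le C_0^2\Phi(r)Q(r)$, and the last integrand is at most
$c_2\Phi(|w|)Q(r)$ with $c_2=c_2(d,\delta)$. Choose $\delta$ with
$C_0^3c_1\delta^2\le1/4$, and then $\eps$ with
$c_1c_2\int_{E\cap B(0,\eps)}\Phi(|w|)\nu(dw)\le1/4$. We get
$S(r)/\Phi(r)\le c_3+Q(r)/2$ for $r\le\eps$, where $c_3$ does not depend on
$r$. Since $Q$ is non-increasing, $Q(r)\le\max\{Q(\eps),\,c_3+Q(r)/2\}$. So
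$Q$ is bounded. \qed

We can now prove the characterization announced in the introduction.

\begin{thm}\label{t:iff}
Let $X$ be a symmetric L\'evy process in $\R^d$, $d\ge2$, with $\nu\ne0$. The
following are equivalent.
\begin{description}
\item{(1)} Condition (\ref{e:test}) holds.
\item{(2)} For every bounded Lipschitz open set, the Martin boundary and the
minimal Martin boundary both coincide with the Euclidean boundary, in the
sense of Theorem \ref{t:martin}.
\item{(3)} For every bounded Lipschitz open set, every element of the Martin
boundary is co-harmonic.
\end{description}
\end{thm}

\pf By Theorem \ref{t:martin}, (1) implies (2), and clearly (2) implies (3).
Suppose that (1) fails. Let $V$ be the cone of Proposition \ref{p:thin}, with
axis $\theta$. Take $w_0\ne0$ in $\supp\nu$ and put $t_0:=|w_0|/3$. Then
$$
D:=(V\cap B(0,t_0))\cup B(w_0,t_0)
$$
is a bounded Lipschitz open set with $\nu(D)>0$. There is $a\in(0,1)$ such
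that $B(t\theta,at)\subset D$ for small $t>0$. By Proposition \ref{p:thin},
$$
M(t\theta,B(0,2t))\ge\Phi(at)/s_D(t\theta)\ge c>0 .
$$
Let $m$ be a weak limit on $\oD$ of $M(t_n\theta,\cdot)$, where $t_n\to0$.
Then $m(\{0\})\ge c$, and the restriction of $m$ to $D$ belongs to the Martin
boundary. Choose a nonnegative $\varphi\in C_c^\infty(D)$ with
$\int\varphi\,d\nu>0$. Since $G_D(-L\varphi)=\varphi$ vanishes near $0$, we
have $\int_{\oD}L\varphi\,dm=0$. Therefore
$$
\int_DL\varphi\,dm=-\int_{\partial D}L\varphi\,dm
\le-m(\{0\})\int\varphi\,d\nu<0,
$$
and (3) fails. \qed

\section{Examples}

\begin{example}
{\rm Let $X$ be rotationally invariant, $d\ge2$ and $\nu\ne0$. If $A=0$ and
$\nu$ is infinite, then $\int_{B(0,1)}\Phi(|w|)\nu(dw)=\infty$, since
otherwise Lemma \ref{l:small} with $E=\R^d$ would give $h=o(h)$. Finitely
many rotations of a cone cover $\R^d\setminus\{0\}$, so (\ref{e:test}) holds.
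If $A\ne0$ or $\nu$ is finite, then $\Sigma=\emptyset$. Hence {\it statement
(2) of Theorem \ref{t:iff} holds if and only if $X$ has no Gaussian part and
an infinite L\'evy measure}. No regularity of $\nu$ is needed; for instance,
it may be concentrated on a sequence of spheres. For truncated stable
processes, Corollary \ref{c:ratio} gives boundary limits of ratios in
non-convex Lipschitz domains, where the usual boundary Harnack principle can
fail.}
\end{example}

\begin{example}
{\rm Let $X$ be strictly $\alpha$-stable, $0<\alpha<2$, so that
$\nu(dw)=t^{-1-\alpha}dt\,\mu(d\theta)$ in polar coordinates. Then
$\Phi(r)=cr^\alpha$ and
$$
J_{\theta,\beta}(r_1,r_2)=c\,\mu(\Gamma(\theta,\beta)\cap\Sp)\log(r_2/r_1).
$$
So $\Sigma=\supp\mu$, and the H\"older rate in Corollary \ref{c:ratio}
applies. If $\mu$ has full support, however singular it is, then Theorem
\ref{t:martin} holds in all bounded Lipschitz open sets. For a vector of
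independent symmetric $\alpha$-stable processes, it holds whenever $D$ is
locally a Lipschitz epigraph in one of the directions $\pm e_1,\dots,\pm e_d$,
with any Lipschitz constant.}
\end{example}

\begin{example}
{\rm At a point of a $C^1$ boundary, every direction which makes an acute
angle with the inner normal is inward. So all bounded $C^1$ open sets are
$X$-Lipschitz if $\Sigma$ lies in no closed hemisphere. This is the case for
the class considered in \cite{GR}, which contains all non-degenerate
symmetric stable processes. There $X$ is symmetric, $A=0$, $0<\alpha<2$, and
$$
\nu(r\le|w|<2r)\le c_1r^{-\alpha},\qquad
\int_{|w|<r}|w\cdot e|^2\nu(dw)\ge c_2r^{2-\alpha},\qquad r>0,\ e\in\Sp.
$$
Indeed, here $h(r)\le c_3r^{-\alpha}$. If $\Sigma=-\Sigma$ were contained in
a closed hemisphere, then $\Sigma\subset e^\perp$ for some $e\in\Sp$. By
compactness, Lemma \ref{l:small} would apply to
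$E=\{w:|w\cdot e|\ge\gamma|w|\}$ for every $\gamma\in(0,1)$. Splitting the
integral above over $E$ and $E^c$, we would get
$c_2r^{-\alpha}\le o(h(r))+h(r/\gamma)\le(o(1)+c_3\gamma^\alpha)r^{-\alpha}$,
which is false for small $\gamma$.}
\end{example}

\begin{example}
{\rm Let $0<\alpha<2$, let $(\theta_n)_{n\ge1}$ be dense in $\Sp$ with
$d\ge2$, and let $\nu$ put mass $2^{n\alpha}$ at each of the points
$\pm2^{-n}\theta_n$. Take $A=0$ and $b=0$. Then $\Phi(r)$ is comparable to
$r^\alpha$ for $r\le1$, so each atom contributes at least a fixed amount to
the integral in (\ref{e:test}). Every nonempty open cone contains infinitely
many atoms. So Theorem \ref{t:martin} holds in all bounded Lipschitz open
sets, although $\nu$ is purely atomic.}
\end{example}

\end{document}
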